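\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrC}{\mathcal{C}}
\newcommand{\scrG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{Geometric properties of the critical loop Ising model on the hypercube\\ and other high-dimensional graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop representation of the critical Ising model has been analyzed on the complete graph (CG), and the same picture is expected on other high-dimensional graphs. We prove this for regular graphs on which the non-backtracking walk mixes before it is likely to close a cycle. Examples are the hypercube, tori of growing dimension, spread-out tori of growing range, and expanders of large girth. In a critical window of width $V^{-1/2}$, where $V$ is the volume, we obtain the scaling limits of the loop lengths, the cluster sizes and the magnetization. The long loops have total length of order $\sqrt V$ and divide it according to the Poisson--Dirichlet law of parameter $1/2$. We also prove the conjectured $V^{-1/12}$ decay of the percolation sector of the loop representation, and find that its amplitude differs from the conjectured one even on the CG.
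\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Ising model can be described by spins or by random subgraphs, and the subgraphs carry geometric information that the spins do not. On a graph $\scrG$ with $V$ vertices, a spin configuration has weight $\exp(K\sum_{uv}\sigma_u\sigma_v)$, where the sum is over edges. Its magnetization is $M=\sum_u\sigma_u$. The high-temperature expansion leads to the loop representation,
\begin{equation}
\pi(\scrF)\propto w^{|\scrF|},\qquad w=\tanh K,
\end{equation}
where $\scrF$ ranges over the edge sets with all degrees even. Adding each edge to $\scrF$ independently with probability $w$ gives the Fortuin--Kasteleyn (FK) representation~\cite{GJ,LC}.

Li, Zhou, Fang and Deng~\cite{Li} studied the loop representation on the complete graph (CG) at criticality. From simulations and the exact solution of the spin model, they conjectured that the largest clusters have sizes $\scrF_1,\scrF_2$ of order $\sqrt V$, that there are about $\frac14\ln V$ clusters, and that all clusters are asymptotically unicyclic. They also conjectured that
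\begin{equation}
\PP(\scrF_1\le\alpha V^{1/3})\asymp\sqrt\alpha\,V^{-1/12},
\label{eq:conj}
\end{equation}
and related this event to the percolation sector of the FK model~\cite{FZD}. As in Ref.~\cite{Li}, the symbol $\asymp$ means that the ratio tends to $1$. Whether the CG picture extends to high-dimensional lattices was later examined numerically~\cite{Xiao}.

The closest rigorous work is by Krachun, Panagiotis and Panis~\cite{KPP}. For random currents on the CG, whose odd edges form the loop configuration, they found the limit laws of the number of occupied vertices and of the cluster sizes. Their description includes vertices of degree four. Beyond the CG, the limit theorems known to us concern the magnetization. The quartic law of the CG~\cite{SG} holds on expanders of degree $\gg\sqrt V\ln V$~\cite{DM} and on random regular graphs~\cite{PS}. On tori of dimension above four it is a conjecture, supported by a proof of non-Gaussianity~\cite{LPS} and by results for weakly coupled $|\varphi|^4$ models~\cite{MPS}. For percolation, by contrast, conditions on the non-backtracking walk are known to imply CG behavior on many graphs, including the hypercube~\cite{Nach,HN}.

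In this paper we prove a result of that kind for the Ising model. Consider connected simple $d$-regular graphs with $V\to\infty$, where $d\ge3$ is fixed or tends to infinity. Put $b=2$ if the graph is bipartite and $b=1$ otherwise. Let $Q$ be the transition matrix of the non-backtracking walk on directed edges. Let $p_k(u)$ be the probability that this walk, started at the vertex $u$, is at $u$ after $k$ steps. We assume that there are integers $T\to\infty$ and numbers $\eps\to0$ with
\begin{equation}
\max_{e,f}Q^T(e,f)\le\frac{(1+\eps)b}{dV},\qquad
T\max_u\sum_{k=1}^Tp_k(u)\le\eps,\qquad T^2\le\eps V.
\label{eq:H}
\end{equation}
These conditions are modeled on those of Ref.~\cite{HN}. They require no symmetry of the graph.

Pair the edges of $\scrF$ at each vertex uniformly at random, as in random wire models~\cite{BU}. This splits $\scrF$ into closed trails, which we call \emph{loops}. A loop is \emph{long} if its length exceeds $100T$, and the long loops have lengths $\scrL_1\ge\scrL_2\ge\cdots$. A cluster may contain several loops, and its size is its number of vertices. Define
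\begin{equation}
g=\frac{d-2}{d-1},\qquad \kappa=\frac{(d-2)(d-3)}{d(d-1)},\qquad\theta=\frac d{d-1}.
\end{equation}
In limit statements, all three are read as $1$ when $d\to\infty$. For $\lambda\in\mathbb R$, let $X>0$ have density
\begin{equation}
f_\lambda(x)=N_\lambda^{-1}\,x^{-1/2}e^{-\lambda x-gx^2/3},
\label{eq:f}
\end{equation}
where $N_\lambda$ is the normalization. Let $(Y_i)$ be independent of $X$, with the Poisson--Dirichlet law of parameter $1/2$, and put $X_i=XY_i$.

\begin{theorem}
Assume Eq.~\eqref{eq:H}. There is a critical point $w_c=[1+O(\eps/T)]/(d-1)$ such that the following holds whenever $\sqrt V(1-w/w_c)\to\lambda$.

(a) The sequence $(\scrL_i/\sqrt V)$ converges in distribution to $(X_i)$ in $\ell^1$.

(b) Given $(X_i)$, join each pair $i<j$ independently with probability $1-e^{-\kappa X_iX_j/3}$, and give $i$ the mass $X_i$. For every $k$, the vector $(\scrF_1,\dots,\scrF_k)/\sqrt V$ converges in distribution to the $k$ largest component masses.

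(c) If $T\ln V\ll s\ll\sqrt V$, then, with Euler's constant $\gamma_{\rm E}$,
\begin{equation}
\PP(\scrF_1\le s)\asymp\frac{\sqrt{\pi e^{\gamma_{\rm E}}}}{N_\lambda}\left(\frac s{\sqrt V}\right)^{1/2}.
\label{eq:tail}
\end{equation}

(d) $M/V^{3/4}$ converges in distribution, with all exponential moments, to $\pm\sqrt{2\theta X}$ with an independent fair sign. If $\scrC_1$ is the size of the largest FK cluster, then $\scrC_1/V^{3/4}$ and its inverse are tight.
\end{theorem}

The theorem applies to the hypercube $\{0,1\}^D$, whose degree is only $\log_2V$. It also covers nearest-neighbor tori of fixed side and growing dimension, spread-out tori of fixed dimension and sufficiently large range, and high-girth expanders of fixed degree. To our knowledge, even part (d) is new for the hypercube.

On the CG, parts (a) and (b) give a simple construction of the limit studied in Ref.~\cite{KPP}. Part (c) concerns a rare event, which that limit does not control. It proves the exponent in Eq.~\eqref{eq:conj} and shows that the amplitude is $0.9914\ldots\times\sqrt\alpha$.

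The main difficulty is absent from the CG. On the hypercube, a loop of length $\sqrt V$ meets exponentially many short loops, and the errors from ignoring them are much larger than the critical window allows. We sum out the short loops and absorb their effect, along with the local self-interaction of a long loop, into one eigenvalue. What remains is a Poisson number of contacts between distant parts of the long loops.

Section~\ref{sec:setup} verifies Eq.~\eqref{eq:H} in the examples and sets up the loop weights. Section~\ref{sec:theory} contains the main estimates. The theorem is deduced in Sec.~\ref{sec:results}, and Sec.~\ref{sec:disc} discusses what remains open.

\section{Graphs \& observables}
\label{sec:setup}

Throughout, $V$ is large, and $c,C$ are positive constants that do not depend on $V$. Walks are non-backtracking unless stated otherwise.

\subsection{Graphs}

Let $\nu$ range over the eigenvalues of the simple random walk, and put $\Lambda=1-\max_{\nu\ne\pm1}|\nu|$. Let $k_0=\lfloor(\mathrm{girth}-1)/2\rfloor\ge1$.

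\begin{lemma}\label{lem:ex}
Equation~\eqref{eq:H} holds in the following cases.

(i) $(\Lambda^{-1}\ln V)^2\ll(d-1)^{k_0}$, with $T=\lceil C\Lambda^{-1}\ln V\rceil$ and $\eps=T^2/(d-1)^{k_0}$.

(ii) $\scrG$ is the nearest-neighbor torus of side $L$ and dimension $D\to\infty$, where $L^2\ln D\ll D$ and $L=2$ means the hypercube. Here $T=\lceil CL^2D\ln D\rceil$ and $\eps=O(T/D^2)$.
\end{lemma}

\begin{proof}
The matrix $p_t(u,v)$ of $t$-step probabilities is a polynomial $q_t$ in the simple random walk matrix~\cite{ABLS}. Here $q_0=1$, $q_1=\nu$ and $(d-1)q_{t+1}=d\nu q_t-q_{t-1}$. Both characteristic roots have modulus at most $\hat\nu=\max\{|\nu|,(d-1)^{-1/2}\}$, so $|q_t(\nu)|\le3t\hat\nu^t$. Hence the relative deviation of $p_t(u,v)$ from $b/V$, for admissible parity, is at most $3tV\max_{\nu\ne\pm1}\hat\nu^t$. On a transitive graph it is at most $3t\sum_{\nu\ne\pm1}\hat\nu^t$.

To pass to directed edges, write $e=(e^-,e^+)$ and let $\bar e$ be its reversal. Let $p_t(e,v)$ be the probability of being at $v$ after $t$ steps when the first step is $e$. Then
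\[
p_t(e,v)+\frac{p_{t-1}(\bar e,v)}{d-1}=\frac{d\,p_{t-1}(e^+,v)}{d-1},\qquad
Q^t(e,f)+\frac{Q^{t-1}(e,\bar f)}{d-1}=\frac{p_t(e,f^-)}{d-1}.
\]
The equilibrium values satisfy the same recursions, and each recursion contracts errors by $1/(d-1)\le1/2$. A relative error $a$ for vertices at all times $t\ge t_0$ thus gives a relative error $C(a+1/V)$ for $Q^t$ at all times $t\ge t_0+C\ln V$.

In case (i), the error at time $T$ is therefore $O(1/V)$. Distinct walks of length $k_0$ from one vertex have distinct endpoints. So $p_k(u)\le(d-1)^{-k_0}$ and $V\ge(d-1)^{k_0}$, which gives the other two conditions.

In case (ii), the eigenvalues are $D^{-1}\sum_i\cos(2\pi j_i/L)$. Bounding $|\nu|^t$ by $e^{-t(1-|\nu|)}$ gives
\[
\sum_{\nu\ne\pm1}|\nu|^t\le2\big[(1+Le^{-2t/(DL^2)})^D-1\big],
\]
so the error at time $T$ is $O(D^{-2})$. A closed walk uses each coordinate either never or at least twice. For $3\le k\le20$, the return probabilities of both the simple and the non-backtracking walk are therefore $O(D^{-\lceil k/2\rceil})$. For $k>20$ we have $p_k(u)\le3kV^{-1}\sum_\nu\hat\nu^{20}=O(kD^{-10})$. Since $T\le D^2$, it follows that $\sum_{k\le T}p_k(u)=O(D^{-2})$. The last condition holds because $V\ge2^D$.
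\end{proof}

Case (i) includes the CG, all expanders with $d\gg\ln^2V$, and expanders of fixed degree with girth at least $C\ln\ln V$. It also includes the torus of side $L$ and fixed dimension $D$ in which vertices at sup-distance at most $r$ are joined, provided $r^{D+4}\gg L^4\ln^2L$. For that graph $\Lambda\ge cr^2/L^2$.

\subsection{Loops and magnetization}

Let $Z(\zeta)=\sum_{\scrF}w^{|\scrF|}\zeta^{|\partial\scrF|}$, where $\scrF$ is now any edge set and $\partial\scrF$ is its set of odd vertices. The high-temperature expansion gives
\begin{equation}
\langle e^{hM}\rangle=(\cosh h)^V\,Z(\tanh h)/Z(0).
\label{eq:mgf}
\end{equation}
Pair the edges at each vertex, leaving one unpaired if the degree is odd. This splits $\scrF$ into \emph{strands}, each a loop or an open trail. A strand is a sequence of \emph{visits}. A visit consists of a vertex and the two edges used there, or one edge at an \emph{end}. The length of a strand is its number of visits, and the strand is long if this exceeds $100T$ and short otherwise.

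A vertex with $k$ visits admits $(2k-1)!!$ pairings. For a multiset $A$ of visits, put $W(A)=\prod_uW_u(A)$. Here $W_u(A)=1/(2k-1)!!$ if the $k$ visits at $u$ use distinct edges and include at most one end, and $W_u(A)=0$ otherwise. Then $Z(\zeta)$ is the sum over families $\Gamma$ of strands of $W(\Gamma)$, times $w$ per edge and $\zeta^2$ per open strand. Moreover,
\begin{equation}
W_u(A+B)\le\tfrac13W_u(A)W_u(B)\quad\text{if both $A$ and $B$ visit $u$}.
\label{eq:sub}
\end{equation}
In particular, $W(A+B)\le W(A)W(B)$.

Put $\delta=\eps/T$ and $z=(d-1)w$. We always assume $|\ln z|\le1/T$. Since $Q$ is doubly stochastic, the first bound in Eq.~\eqref{eq:H} holds at all later times. Hence
\begin{equation}
\sum_{k=1}^{100T}p_k(u)\le C\delta.
\label{eq:ret}
\end{equation}
We only need $\zeta=O(V^{-3/4})$. By Eq.~\eqref{eq:sub}, short open strands change $Z(\zeta)$ by a factor between $1$ and $e^{CVT\zeta^2}=1+o(1)$, so we omit them.

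On a bipartite graph we prescribe the side on which each strand starts, and ``uniform'' means uniform subject to this choice. An end is regarded as an ordinary visit with one edge forgotten.

\section{Theoretical analysis}
\label{sec:theory}

\subsection{Summation over short loops}

A \emph{polymer} $P$ is a set of short loops with connected union, and $|P|$ is their total length. Equation~\eqref{eq:ret} gives $\sum_{\gamma\ni u}(we^{3/T})^{|\gamma|}\le C_1\delta$, where $\gamma$ ranges over short loops. It follows that
\begin{equation}
\sum_{P\ni u}(we^{2/T})^{|P|}\le C_1\delta.
\label{eq:poly}
\end{equation}
To see this, induct on the maximal number of loops in $P$. Removing a loop $\gamma\ni u$ leaves disjoint polymers attached to $\gamma$, and their total weight is at most $(1+C_1\delta)^{|\gamma|}\le e^{|\gamma|/T}$.

Given the visits $A$ of the long strands, the short loops form a gas of vertex-disjoint polymers. The activity of $P$ is $w^{|P|}\prod_{u\in P}W_u(A+P)/W_u(A)$, with $0/0=0$, and it lies in $[0,w^{|P|}]$.

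We use the Koteck\'y--Preiss criterion~\cite{KP} in the form of Theorem~5.4 of Ref.~\cite{FV}. Suppose that $\sum_{P'\text{ meets }P}y(P')e^{a(P')}\le a(P)$ for all $P$. Then the Mayer series for the logarithm of the partition function converges absolutely for activities bounded by $y$, and the terms containing $P$ have total modulus at most $y(P)e^{a(P)}$. By Eq.~\eqref{eq:poly}, this applies with $y(P)=(we^{1/T})^{|P|}$ and $a(P)=|P|/T$.

A Mayer term $\fm$ is a tuple of polymers, with vertex set $S_\fm$ and total length $|\fm|$. Let $c_\fm$ be $w^{|\fm|}$ times the modulus of its Ursell coefficient. The criterion gives $\sum_{S_\fm\ni u}c_\fm e^{|\fm|/T}\le C\delta$, and so
\begin{equation}
\sum_{S_\fm\ni u}c_\fm\le C\delta,\qquad\sum_{S_\fm\ni u}c_\fm|\fm|\le C\eps.
\label{eq:mayer}
\end{equation}
Let $U_\fm(A)$ be the value of the term in the presence of $A$, minus its value for $A=\emptyset$. It depends only on the visits to $S_\fm$, is proportional to $w^{|\fm|}$, and satisfies $|U_\fm|\le c_\fm$. Up to a factor independent of $\Gamma$ and $\zeta$, summing out the short loops replaces $W(\Gamma)$ by $W(\Gamma)\exp\sum_\fm U_\fm(\Gamma)$. From now on $\Gamma$ contains only long strands.

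\subsection{A single long strand}

Two visits are \emph{near} if they lie on the same strand at distance at most $4T$ along it, and \emph{far} otherwise. The visits to a vertex set $S$ split into connected components under nearness. A component whose visits are pairwise near is called a \emph{bunch} of $S$. For any closed or open walk $\gamma$, define
\[
R(\gamma)=\prod_u\ \prod_{\text{bunches $B$ of $\{u\}$}}W(B)\ \times\ \exp\sum_\fm\ \sum_{\text{bunches $B$ of $S_\fm$}}U_\fm(B).
\]
We then write
\begin{equation}
W(\Gamma)\,e^{\sum_\fm U_\fm(\Gamma)}=I\,e^{\Delta}\prod_{\gamma\in\Gamma}R(\gamma),
\label{eq:split}
\end{equation}
where $I$ is the ratio of the $W$ factors and $\Delta$ is the difference of the exponents. By Eq.~\eqref{eq:sub}, $0\le I\le1$, and a vertex with $k$ pairwise far visits contributes a factor at most $3^{1-k}$ to $I$.

Assigning each bunch to its last visit gives $R=\prod_i\phi_i$. The factor $\phi_i$ depends only on the visits within distance $8T$ of $i$, which we call its range. Away from the ends it is always the same function $\phi$. By Eq.~\eqref{eq:mayer}, $\phi_i\le e^{C\delta}$. Also $\phi_i\ge e^{-C\delta}$ unless a near visit repeats the vertex of $i$, which has probability $O(\delta)$ for a uniform walk.

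The \emph{strand law} is the uniform law on closed or open walks of a given length, reweighted by $R$. The \emph{own weight} of an interval of visits is the product of the $\phi_i$ whose range lies strictly inside it. The \emph{interval law} is the uniform law reweighted by the own weight.

\begin{lemma}\label{lem:one}
There is $\mu=\mu(w)$ such that $\ln\mu=O(\delta)$, $\ln\mu$ is $C\eps$-Lipschitz in $\ln w$, and the following holds.

(i) For $n>100T$ divisible by $b$, the sum of $(d-1)^{-n}R$ over rooted closed walks of length $n$, starting on a prescribed side, is $\mu^n(1+e_n)$ with $|e_n|\le(C\sqrt\eps)^{\lfloor n/20T\rfloor}$. The uniform mean of $R$ for a long open strand with $n$ visits is $\mu^n[1+O(\sqrt\eps)]$. The same is true of the own weight of any interval with $n$ visits.

(ii) Under a strand law or an interval law, take $k$ intervals separated by at least $T$ visits. Their joint law is at most $(1+C\sqrt\eps)^k$ times the product of their interval laws. For intervals of at most $20T$ visits, the interval law may be replaced by the uniform law.
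\end{lemma}

\begin{proof}
Consider functions of a walk with $16T+1$ visits. Let $\mathsf A$ average such a function over the $d-1$ one-step shifts and multiply by $\phi$. Then $\|\mathsf A\|\le e^{C\delta}$ in $L^2$ of the uniform law. Let $\mu$ be the spectral radius of $\mathsf A$. By Eq.~\eqref{eq:mayer}, $\ln\phi$ is $C\eps$-Lipschitz in $\ln w$ wherever $\phi>0$. So is $\ln\mu$, since $\mu$ is monotone in the entries of $\mathsf A$.

Put $\tau=20T$ and restrict $\mathsf A^\tau$ to one side. Its kernel relative to the uniform law is at most $1+C\eps$ by Eq.~\eqref{eq:H}. The mean of the kernel is at least $1-C\eps$ by Eq.~\eqref{eq:ret}. Hence $\mathsf A^\tau=\Pi+\mathsf E$, where $\Pi$ projects on the constants and $\mathsf E$ has Hilbert--Schmidt norm $O(\sqrt\eps)$.

Thus $\mathsf A^\tau$ has a simple eigenvalue near $1$, with spectral projection $\Pi'=\Pi+O(\sqrt\eps)$. The remainder $\mathsf A^\tau(1-\Pi')$ has Hilbert--Schmidt norm $O(\sqrt\eps)$. By Perron--Frobenius, $\mathsf A^b$ acts as $\mu^b$ on the range of $\Pi'$. Write the eigenvector as $1+v$, with $v\perp1$ and $\|v\|=O(\sqrt\eps)$. Then
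\[
\mu^\tau=(1,\mathsf A^\tau1)+(1,\mathsf Ev)=1+O(\eps).
\]

The sum over closed walks is the trace of $\mathsf A^n$ on one side, which gives the bound on $e_n$. The mean own weight is $(1,\mathsf A^j1)$ with $j=n-O(T)$. Since $\|\mathsf A^i1-1\|=O(\sqrt\eps)$ for $i<\tau$, it equals $\mu^n[1+O(\sqrt\eps)]$.

For (ii), add to the given intervals the maximal intervals at distance more than $T$ from them. There are at most $k+1$ of these. Only $O(kT)$ factors $\phi_i$ are not owned by an interval, and we bound each by $e^{C\delta}$. Sum over the gaps using Eq.~\eqref{eq:H}, and then over the added intervals. The result is at most $\mu^n(1+C\sqrt\eps)^k$ times the product of the interval laws. Dividing by the normalization proves (ii) for loops and intervals.

For an open strand, $R$ is its own weight times $O(T)$ factors near the ends. Their product is at most $e^{C\eps}$. By (ii) for intervals, it is at least $e^{-C\eps}$ with probability $1-O(\eps)$. This gives the normalization in (i), and hence (ii), for open strands.
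\end{proof}

\subsection{Interaction between long strands}

A \emph{profile} lists the type, length $n_i$ and starting side of each long strand. Put
\[
n=\sum_in_i,\qquad x_i=\frac{n_i}{\sqrt V},\qquad x=\frac n{\sqrt V},\qquad\psi=\min\Big\{\frac{n^2}V,\frac nT\Big\}.
\]
Let $\bE$ be the expectation for independent strands with their strand laws. All estimates below are uniform in the profile, and in particular in the number of strands. We first show that the interaction carried by short loops is small.

\begin{lemma}\label{lem:attr}
For each fixed $t>0$, $\bE e^{t|\Delta|}\le e^{C_t\eps\psi}$.
\end{lemma}

\begin{proof}
Cut the strands into \emph{cells} of between $T$ and $2T$ visits, and order the cells. Far visits lie in distinct nonadjacent cells. Let $k_\fm$ count the cells that meet $S_\fm$ and are preceded by a nonadjacent cell that meets $S_\fm$.

The term $\fm$ contributes to $\Delta$ only if two far visits lie in $S_\fm$. In that case $k_\fm\ge1$, and $S_\fm$ has at most $k_\fm+1$ bunches. So $|\Delta|\le3\sum_\fm c_\fm k_\fm$.

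Mark each cell with probability $1/2$, and let $J$ consist of the marked cells with no marked neighbor. Two nonadjacent cells both lie in $J$ with probability at least $1/64$. Hence $k_\fm$ is at most $64$ times the average of $k_\fm^J$, the same count restricted to $J$. By Jensen's inequality, it suffices to bound $\bE\exp(t'\sum_\fm c_\fm k_\fm^J)$ for $t'=192t$ and a fixed set $J=\{\omega_1,\omega_2,\dots\}$ of nonadjacent cells.

Write $\sum_\fm c_\fm k_\fm^J=\sum_ia_i$, where $a_i$ is the contribution of $\omega_i$. Equation~\eqref{eq:mayer} gives $a_i\le C\eps$. Since $|J|\le n/T$, this proves the bound $e^{C_t\eps n/T}$.

Next let $a(\omega,\omega')$ be the sum of $c_\fm$ over the terms meeting both cells. Because $t'a_i\le1$,
\[
e^{t'\sum_ia_i}\le\prod_i\Big[1+2t'\sum_{j<i}a(\omega_i,\omega_j)\Big].
\]
For fixed $\omega'$ and uniform $\omega$, Eq.~\eqref{eq:mayer} bounds the mean of $a(\omega,\omega')$ by $C\eps T^2/V$. Expand the product. A term with $k$ factors involves at most $2k$ cells, so Lemma~\ref{lem:one} makes them independent and uniform at a cost $4^k$. Integrate them in decreasing order of $i$. Summing the terms gives at most $(1+C_t|J|\eps T^2/V)^{|J|}\le e^{C_t\eps n^2/V}$.
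\end{proof}

We turn to direct contacts. A \emph{block} is a long strand with its strand law, or an interval of at least $T$ visits with its interval law. A \emph{coincidence} is a pair of visits at the same vertex. Two blocks \emph{cross} if there is exactly one coincidence between them and it uses four distinct edges. They \emph{collide} if some coincidence between them uses a common edge. Put $\eta=2(d-2)/[d(d-1)]$, so that
\begin{equation}
\kappa+\eta=\frac{d-2}d\ge\frac13,\qquad\eta+\frac{2\kappa}3=\frac{2g}3.
\label{eq:const}
\end{equation}

\begin{lemma}\label{lem:pair}
Take independent blocks with $m$ and $m'$ visits, and put $\rho=mm'/V$ and $\xi=\sqrt\eps+1/T+\rho$. Given either block, they meet with probability at most $C\rho$. They cross with probability $\rho[\kappa+O(\xi)]$, collide with probability $\rho[\eta+O(\xi)]$, and meet in any other way with probability $O(\rho\xi)$.
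\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one}, each visit has density at most $1+C\sqrt\eps$ relative to the uniform law. This gives the first claim. It also shows that this density is within $O(\sqrt\eps)$ of $1$ in $L^1$.

Call a coincidence between the blocks an \emph{entry} if neither visit is at an extremity of its block, and the incoming edge of the first visit is not used by the second. Two uniform visits on the same side form an entry without a common edge with probability $\kappa b/V$. They form one with a common edge with probability $\eta b/V$. Given either visit, a coincidence has probability $O(1/V)$, so the true densities change these numbers by $O(\sqrt\eps/V)$. A fraction $1/b+O(1/T)$ of the pairs lie on the same side. The mean numbers of entries of the two kinds are therefore $\rho[\kappa+O(\xi)]$ and $\rho[\eta+O(\xi)]$.

Call a coincidence \emph{regular} if the two stretches of radius $2T$ around it, truncated to the blocks, together form a tree. At a bounded cost we may take these stretches to be uniform. A cycle then requires that one stretch intersects itself, or that two arms, one from each stretch, separate and meet again. From their point of separation, the two arms form a single uniform walk. By Eq.~\eqref{eq:ret}, each possibility has conditional probability $O(T\delta)$. The mean number of irregular coincidences is thus $O(\eps\rho)$.

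The mean number of pairs of coincidences more than $T$ apart along one block is $O(\rho^2)$. This follows by conditioning on the other block and applying Lemma~\ref{lem:one}.

Let $E$ be the event that some coincidence is regular and all coincidences are within $2T$ of each other along both blocks. Outside $E$, every coincidence is irregular or belongs to a pair as above. The mean number of coincidences outside $E$ is therefore $O(\rho\xi)$.

On $E$, the blocks meet in a single vertex or path, so there is at most one entry. Except when an extremity is involved, which has probability $O(\rho/T)$, there is exactly one. Its kind tells whether the blocks cross or collide.
\end{proof}

\begin{lemma}\label{lem:main}
Let $\Phi=\bE[Ie^\Delta]$.

(i) If $x$ stays bounded, then $\Phi=e^{-gx^2/3}+o(1)$. Reweight the independent strands by $Ie^\Delta/\Phi$. Events of probability $o(1)$ still have probability $o(1)$. The numbers of far coincidences are then within $o(1)$, in total variation, of independent Poisson variables. The means are $\kappa x_ix_j/3$ between strands $i<j$, and $\kappa x_i^2/6$ within strand $i$.

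(ii) There is a constant $x_0$ such that $\bE[Ie^{2|\Delta|}]\le e^{-c\psi}$ whenever $x\ge x_0$.
\end{lemma}

\begin{proof}
Choose an integer $\ell\ge100T$. Treat each strand of length at most $2\ell$ as one block. Cut each longer strand into intervals of between $\ell$ and $2\ell$ visits, and discard the first $5T$ visits of each to obtain blocks. Visits in different blocks are far. By Lemma~\ref{lem:one}, the joint law of the blocks is at most
\begin{equation}
(1+C\sqrt\eps)^{n/\ell}
\label{eq:cost}
\end{equation}
times the law of independent blocks. Uncut strands are already independent and cost nothing.

(i) Take $\ell=\lceil\eps^{1/4}\sqrt V\rceil$, so that $T\ll\ell\ll\sqrt V$. The factor~\eqref{eq:cost} tends to $1$, so the blocks are independent up to $o(1)$ in total variation. By Lemma~\ref{lem:one}, each of the following has mean number $o(1)$:
\begin{itemize}
\item far coincidences involving a discarded visit, with mean $O(n^2T/\ell V)$;
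\item far coincidences at distance at most $2\ell$ along a strand, with mean $O(n\ell/V)$;
\item other far coincidences whose vertex is also repeated by a near visit, with mean $O(n^2\delta/V)$;
\item triples of pairwise far visits at one vertex, with mean $O(n^3/V^2)$.
\end{itemize}
By Lemma~\ref{lem:pair}, with high probability any two blocks that meet either cross or collide. Then $I=0$ if there is a collision, and otherwise $I=3^{-k}$, where $k$ is the number of crossings.

Consider the indicators of crossing and of collision for all pairs of independent blocks. Call two indicators neighbors if they share a block. Each is independent of the family of its non-neighbors. By Theorem~2 of Ref.~\cite{AGG}, the whole family is within $4(b_1+b_2)$ in total variation of independent Poisson variables with the same means. Here $b_1$ sums the products of the means over neighboring pairs, including equal ones, and $b_2$ sums the means of the products over distinct neighbors. The first claim of Lemma~\ref{lem:pair} gives $b_1+b_2\le C\ell n^3/V^2\to0$.

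Up to a total error $o(1)$, the crossing counts have means $\kappa x_ix_j$ and $\kappa x_i^2/2$, and the collision count has mean $\eta x^2/2$. By Eq.~\eqref{eq:const},
\[
\bE I=e^{-(\eta+2\kappa/3)x^2/2}+o(1)=e^{-gx^2/3}+o(1).
\]
Lemma~\ref{lem:attr} gives $e^\Delta\to1$ in $L^1$. Finally, reweighting a Poisson variable $k$ by $3^{-k}$ divides its mean by $3$.

(ii) Take $\ell=\lceil\max\{V/n,100T\}\rceil$, so that $c\psi\le n/\ell\le\psi$. For large $x_0$, both $\ell^2/V$ and $\ell/n$ are small. Let $H$ count the blocks that meet an earlier block. Then $I\le3^{-H}$, and so $I^2\le2^{-H}$.

Retain each block independently with probability $1/2$. Given the blocks, the probability that no two retained blocks meet is at least $2^{-H}$. For independent blocks we bound this probability by Janson's form of Suen's inequality, Theorem~3 of Ref.~\cite{Janson}. It states that none of a family of events with a dependency graph occurs with probability at most
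\[
\exp\Big(-\min\Big\{\frac{s_1^2}{8s_2},\frac{s_1}{6s_3},\frac{s_1}2\Big\}\Big).
\]
Here $s_1$ is the sum of their probabilities, $s_2$ is the sum of the joint probabilities of neighbors, and $s_3$ is the largest total probability of the neighbors of one event.

Lemma~\ref{lem:pair} and Eq.~\eqref{eq:const} give $s_1\ge cn^2/V$, $s_2\le C\ell n^3/V^2$ and $s_3\le C\ell n/V$. The bound is thus $e^{-c\psi}$. It absorbs the factor~\eqref{eq:cost}, so $\bE I^2\le e^{-c\psi}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:attr} complete the proof.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Scaling behaviors of loops and clusters}

Define $w_c$ by $z\mu=1$. By Lemma~\ref{lem:one}, this equation has a unique solution with $|\ln z|\le1/T$, and that solution has $\ln z=O(\delta)$. Since $T\ll\sqrt V$, the critical window lies in the allowed range. The Lipschitz bound gives $(z\mu)^n=e^{-[\lambda+o(1)]n/\sqrt V}$, uniformly in $n$.

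A loop of length $m$ corresponds to $2m$ rooted closed walks, and there are $b$ sides for the root. An open strand corresponds to two walks. We may sum over all walks, because $I$ vanishes when an edge is repeated. By Lemma~\ref{lem:one}, the total weight of one strand of length $m$ is $(z\mu)^m$ times
\begin{equation}
\frac b{2m}(1+e_m)\quad\text{for a loop, with }b\mid m,\qquad\qquad
\frac{\theta V\zeta^2}2[1+o(1)]\quad\text{for an open strand}.
\label{eq:int}
\end{equation}
Here $\sum_m|e_m|/m=O(\sqrt\eps)$.

Consider the Poisson process of strands whose intensities are those in Eq.~\eqref{eq:int} multiplied by $e^{-m/\sqrt V}$. By Eq.~\eqref{eq:split}, the true law of the profile is this Poisson law reweighted by $\Psi=e^x(z\mu)^n\Phi$. We claim that
\begin{equation}
\sup_{\text{profiles}}|\Psi-\Psi_\infty(x)|\to0,\qquad\Psi_\infty(x)=e^{(1-\lambda)x-gx^2/3}.
\label{eq:key}
\end{equation}
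For bounded $x$ this is Lemma~\ref{lem:main}(i). For large $x$, Lemma~\ref{lem:main}(ii) gives $\Psi\le e^{-x}$, because $\psi=x\min\{x,\sqrt V/T\}$ and $\sqrt V/T\to\infty$.

\begin{proof}[Proof of part (a)]
Take $\zeta=0$. The rescaled Poisson lengths converge to the Poisson process with intensity $e^{-y}dy/(2y)$. The convergence holds in $\ell^1$, since the points below $a$ have mean total mass $O(a)$. The sum of the limiting points has density $x^{-1/2}e^{-x}/\sqrt\pi$. It is independent of their proportions, which are Poisson--Dirichlet with parameter $1/2$~\cite{Kingman}. Reweighting by the bounded continuous function $\Psi_\infty$ leaves the proportions unchanged and turns this density into Eq.~\eqref{eq:f}.
\end{proof}

The same argument shows that the Poisson mean of $\Psi$ tends to $N_\lambda/\sqrt\pi$.

\begin{proof}[Proof of part (b)]
Fix a profile with bounded $x$. Given the long loops, Eq.~\eqref{eq:sub} shows that all loops of a polymer $P$ are present with probability at most $w^{|P|}$. Two vertices are therefore joined by short loops with probability at most $G(u,v)=\sum_{P\ni u,v}w^{|P|}$. By Eq.~\eqref{eq:poly}, $\sum_vG(u,v)\le C\eps$.

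Short loops thus add on average $O(\eps n)$ vertices to the clusters of the long loops. Under $\bE$, they join two different long loops with probability $O(\eps n^2/V)$. Also under $\bE$, the mean number of coincidences is $O(n\delta+n^2/V)=o(n)$. Markov's inequality and Lemma~\ref{lem:main}(i) carry these conclusions over to the true law, in probability. Finally, the mean number of clusters of short loops alone with at least $s$ vertices is at most
\begin{equation}
C(V\delta/s)e^{-s/T}.
\label{eq:short}
\end{equation}
This tends to zero for $s=a\sqrt V$ with any fixed $a>0$.

With high probability, then, the large clusters arise by joining long loops at common vertices, and their sizes equal the corresponding sums of lengths up to $o(n)$. By Lemma~\ref{lem:main}(i), the joins are asymptotically independent with probabilities $1-e^{-\kappa x_ix_j/3}$. The law of the joins is continuous in total variation as a function of $(x_i)\in\ell^1$, so part (a) gives the result.
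\end{proof}

Equation~\eqref{eq:key} also describes smaller loops. Suppose that $s>100T$, $b\mid s$ and $s/\sqrt V\to y\ge0$. By the Mecke formula for Poisson processes, the mean number of loops of length $s$ is asymptotic to
\begin{equation}
\frac b{2s}\int_0^\infty f_\lambda(x)\,e^{-\lambda y-g(2xy+y^2)/3}\,dx.
\end{equation}
This is the $s^{-1}$ law seen for clusters in Ref.~\cite{Li}, with an explicit cutoff function for loops. The number of Poisson points has mean $\frac12\ln(\sqrt V/T)+O(1)$, the reweighting is bounded, and the number of joins is tight. Hence the number of clusters that contain a long loop is $[\frac12+o(1)]\ln(\sqrt V/T)$ in probability. On the hypercube this is $[\frac14+o(1)]\ln V$.

On the CG we have $T=O(\ln V)$ and $\delta=O(\ln V/V)$, so $K=1/V$ corresponds to $\lambda=0$. The mean number of short loops is $O(\ln T)$. The total number of clusters is therefore $[\frac14+o(1)]\ln V$ in probability, as conjectured. Vertices of degree above two that arise from near visits or from short loops occur with probability $O(n\delta+V\delta^2)=o(1)$. The remaining ones are asymptotically Poisson with mean $X^2/6$, so
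\begin{equation}
\PP(\text{every cluster is a simple cycle})\to\int_0^\infty f_0(x)e^{-x^2/6}dx=(2/3)^{1/4}.
\end{equation}
Thus the unicyclic conjecture fails with limiting probability close to $0.096$, in line with the degree-four vertices found in Ref.~\cite{KPP}.

\subsection{Probability of the percolation sector}

\begin{proof}[Proof of part (c)]
The Poisson process has no point above $s$ with probability
\[
\exp\Big[-\frac12\int_{s/\sqrt V}^\infty\frac{e^{-y}}y\,dy+o(1)\Big]\asymp\big(e^{\gamma_{\rm E}}s/\sqrt V\big)^{1/2}.
\]
Given this event, the total length has mean $O(s)$, so $\Psi\to1$ boundedly in probability. Dividing by $N_\lambda/\sqrt\pi$ proves Eq.~\eqref{eq:tail} with $\scrL_1$ in place of $\scrF_1$.

Next condition on $\scrL_1\le40s$. Then $n/s$ is tight and $x\to0$, so with high probability there are no joins. The proof of part (b), together with Eq.~\eqref{eq:short} and $s\gg T\ln V$, gives $\scrF_1=\scrL_1+o(s)$ in conditional probability. Hence $\PP(\scrF_1\le s,\ \scrL_1\le40s)\asymp\PP(\scrL_1\le s)$.

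It remains to exclude the event $E$ that the longest loop has length $m>40s$ but at most $s$ vertices. Choose $k\ge m/(10T)$ mutually far intervals of $T$ visits on this loop. By Lemma~\ref{lem:one} and Eq.~\eqref{eq:ret}, the probability under $\bE$ that at least half of them intersect themselves is at most $2^k(C\eps)^{k/2}\le e^{-k}$.

Otherwise the self-avoiding intervals contain at least $m/20>2s$ visits, and any two of these at the same vertex are far. On $E$ this forces $I\le3^{-s}$. Thus $\bE[I1_E]\le2e^{-s/T}$, and
\[
\bE[Ie^\Delta1_E]\le\big(2e^{-s/T}\big)^{1/2}\,\bE[Ie^{2|\Delta|}]^{1/2}.
\]
By Lemmas~\ref{lem:attr} and~\ref{lem:main}(ii), the last factor times $e^x(z\mu)^n$ is bounded over all profiles. So $\PP(E)=O(e^{-s/2T})=o(1/V)$, which is negligible.
\end{proof}

On the hypercube at $w=w_c$, and on the CG at $K=1/V$, we have $N_0=2\cdot3^{1/4}\Gamma(5/4)$. On both graphs,
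\begin{equation}
\PP(\scrF_1\le\alpha V^{1/3})\asymp\frac{\sqrt{\pi e^{\gamma_{\rm E}}}}{2\cdot3^{1/4}\Gamma(5/4)}\,\sqrt\alpha\,V^{-1/12}.
\end{equation}
The constant is $0.9914\ldots$. Half of it is the quantity $\tilde f(0)$ of Ref.~\cite{Li}, which was estimated there as $0.48(2)$ and conjectured to be $1/2$.

\subsection{Consequences for the spin and random-cluster representations}

\begin{proof}[Proof of part (d)]
Take $h=yV^{-3/4}$ in Eq.~\eqref{eq:mgf}, so that $(\cosh h)^V\to1$. By Eq.~\eqref{eq:int}, the rescaled open strands have limiting Poisson intensity $\frac12\theta y^2e^{-u}du$. Given $j$ open strands, the limiting total length has the Gamma law of shape $j+\frac12$. Equation~\eqref{eq:key} therefore gives
\[
\langle e^{yM/V^{3/4}}\rangle\to\frac{\sqrt\pi}{N_\lambda}\sum_{j\ge0}\frac{(\theta y^2/2)^j}{j!}\int_0^\infty\frac{x^{j-1/2}e^{-\lambda x-gx^2/3}}{\Gamma(j+\frac12)}\,dx
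=\int_0^\infty f_\lambda(x)\cosh\big(y\sqrt{2\theta x}\big)\,dx,
\]
where we used $j!\,\Gamma(j+\frac12)=\sqrt\pi\,(2j)!/4^j$. This holds for every real $y$, which proves the claim about $M$.

Given the FK clusters, $M$ is the sum of their sizes with independent fair signs~\cite{ES}. Hence $\langle\sum_i\scrC_i^2\rangle=\langle M^2\rangle=O(V^{3/2})$, and $\scrC_1/V^{3/4}$ is tight. Suppose that along a subsequence $\scrC_1=o(V^{3/4})$ with probability bounded below. By Lindeberg's theorem, the limit law of $M/V^{3/4}$ would dominate a positive multiple of a mixture of centered Gaussians, with variance zero allowed. This is impossible, since that law has no atom and has lighter tails than every Gaussian.
\end{proof}

The limiting density of $m=M/V^{3/4}$ is proportional to
\begin{equation}
\exp\Big[-\frac{d-1}{2d}\,\lambda m^2-\frac{(d-1)(d-2)}{12d^2}\,m^4\Big].
\end{equation}
As $d\to\infty$ this is the CG law. For fixed $d$ and $\lambda=0$, it agrees with the law that Prodromidis and Sly obtained for random regular graphs by a second-moment method~\cite{PS}.

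\section{Discussion}
\label{sec:disc}

We have shown that the critical loop geometry of the CG follows from three estimates on the non-backtracking walk. The volume fractal dimension $1/2$ and the Poisson--Dirichlet proportions are the same on all graphs considered. So are the laws of the total length and of the magnetization, up to scale factors. Poisson--Dirichlet statistics had been predicted for the ordered phases of loop models~\cite{Nahum,BU}, and here they hold at criticality. The cluster sizes are less universal than the loop lengths, because they depend on the ratio $\kappa/g=(d-3)/d$. This ratio vanishes on cubic graphs and tends to $1$ on the CG and the hypercube.

Three questions are left open. First, the nearest-neighbor torus of fixed dimension $D>4$ does not satisfy Eq.~\eqref{eq:H}, since a walk closes many short cycles before it mixes. We expect the theorem to hold there with renormalized constants. Second, $w_c$ is defined separately for each finite graph. On the hypercube $w_c=[1+O(D^{-2})]/(D-1)$, but we have no closed formula that is accurate to the width of the window. Third, for the FK representation we have determined only the order of the largest cluster. Its second length scale and its percolation window remain to be established beyond the CG.

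\end{document}
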